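\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\mx}{\mathsf x}
\newcommand{\semi}{\mathsf s}
\newcommand{\nilp}{\mathsf n}

\begin{document}

\title{Hessenberg schemes over the two-row sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Precup conjectured that Hessenberg schemes degenerate flatly along every sheet of $\gl_n(\C)$, and proved this for the minimal sheet. We prove the conjecture over all sheets indexed by partitions with at most two rows, for every Hessenberg function with $h\circ h\circ h=h\circ h$. This includes the scheme-theoretic Grothendieck--Springer fibers, whose Hilbert polynomials and component multiplicities we then compute. Over an arbitrary sheet, we show that if each indecomposable block of $h$ takes at most two values, then the semisimple Hessenberg schemes are reduced, form a flat family, and have components with rational singularities.
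\end{abstract}

\maketitle

\section{Introduction}

Let $G=GL_n(\C)$, let $B\subset G$ be the upper triangular subgroup, and write $[n]=\{1,\dots,n\}$. A \emph{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(i)\ge i$. Together with a matrix $\mx\in\gl_n(\C)$ it defines the \emph{Hessenberg scheme}
\[
Y_{\mx,h}=\{V_\bullet\in G/B\mid \mx V_i\subseteq V_{h(i)}\text{ for all }i\},
\]
with the scheme structure given by these conditions. For $h(i)=i$ this is the fiber $\cB_\mx$ of the Grothendieck--Springer map.

The space $\gl_n(\C)$ is partitioned into \emph{sheets} $\fg_\lambda$, one for each partition $\lambda$ of $n$. Each sheet contains a dense set of semisimple matrices and a single nilpotent conjugacy class. Goldin and Precup \cite{GP} attached to $\mx$ and $h$ a one-parameter family $\varphi_{\mx,h}$ in which $\mx$ moves to the nilpotent class of its sheet. They conjectured that this family is always flat \cite[Conjecture~3.15]{GP}. Where the conjecture holds, invariants of a nilpotent Hessenberg scheme, which is often non-reduced, can be read off from a semisimple one.

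Flatness over the regular sheet $\fg_{(n)}$ goes back to \cite{ADGH,AFZ}. There the schemes have the expected dimension and miracle flatness applies. Goldin and Precup treated the minimal sheet $\fg_{(2,1^{n-2})}$ by an explicit primary decomposition, and also the codimension one function $h=(n-1,n,\dots,n)$. Harada, Precup and Robichaux \cite{HPR} have since shown that $\dim Y_{\mx,h}$ is constant on every sheet.

Our main theorem concerns the \emph{two-row sheets} $\fg_{(k,l)}$, where $k\ge l\ge0$ and $k+l=n$. Their union is the open set of matrices whose eigenspaces all have dimension at most two. Over $\fg_{(k,l)}$ the scheme $\cB_\mx$ has dimension $l$ while its expected dimension is $0$, so the excess is unbounded.

\begin{THM}\label{A}
Let $h$ be a Hessenberg function with $h\circ h\circ h=h\circ h$. Then the schemes $Y_{\mx,h}$ form a flat family over each two-row sheet $\fg_{(k,l)}$. In particular $\varphi_{\mx,h}$ is flat for every $\mx\in\fg_{(k,l)}$.
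\end{THM}

The hypothesis holds whenever $h\circ h=h$. The theorem therefore covers $\cB_\mx$ and the schemes of $\mx$-invariant partial flags of any type.

Flatness determines the multiplicities of the nilpotent fiber. By a \emph{matching} we mean a set $\sigma$ of $l$ disjoint pairs $i<j$ in $[n]$, drawn as arcs. Put $\Delta_\sigma=\prod_{(i,j)\in\sigma}(\mu_i-\mu_j)$. A \emph{cup diagram} is a matching with no crossing arcs and no unmatched point under an arc. Cup diagrams index the irreducible components of $\cB_\nilp$ for $\nilp$ nilpotent of type $(k,l)$. For $\mu\in\mathbb Z^n$ let $\cL_\mu=\bigotimes_i(V_i/V_{i-1})^{-\mu_i}$.

\begin{THM}\label{B}
For every $\mx\in\fg_{(k,l)}$,
\[
\chi(\cB_\mx,\cL_\mu)=l!\,(k-l)!\sum_{\sigma}\ \prod_{(i,j)\in\sigma}(\mu_i-\mu_j+1),
\]
summed over all matchings. The multiplicities $m_C$ of the components of the scheme $\cB_\nilp$ are the unique integers satisfying
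\[
\sum_{\text{cup diagrams }C}m_C\,\Delta_C=l!\,(k-l)!\sum_{\sigma}\Delta_\sigma .
\]
\end{THM}

Our last result holds over every sheet. The fixed points of $h$ cut it into indecomposable \emph{blocks}. Call $h$ \emph{split} if it takes at most two values on each block. For instance, any single condition $\mx V_i\subseteq V_j$ with $i\le j$ defines a split function.

\begin{THM}\label{C}
Let $h$ be split. For every semisimple $\semi\in\gl_n(\C)$, the scheme $Y_{\semi,h}$ is reduced, and its irreducible components are normal and Cohen--Macaulay with rational singularities. These schemes form a flat family over the semisimple locus of every sheet.
\end{THM}

For non-regular matrices, earlier reducedness theorems include the semisimple case of the minimal sheet \cite{GP2} and the codimension one case \cite{EPS}.

These results do not settle the Goldin--Precup conjecture in general. In particular, we do not decide whether $\cB_\mx$ varies flatly over sheets with arbitrarily many rows; see Remark~\ref{limit}.

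The proof of Theorem~\ref{A} uses no primary decomposition. As in the work of De Concini and Procesi \cite{DP}, we bound the special fiber from above and appeal to semicontinuity. To get the bound, we map a space of coinvariants of a current algebra onto the sections of an ample line bundle. We then filter that space, in the spirit of the Gelfand--Tsetlin filtrations of Chari and Loktev \cite{CL}. The main observation is that the graded pieces are controlled by the cohomology rings of Schubert varieties defined by inclusions, which were computed by Gasharov and Reiner \cite{GR}.

Section~\ref{sec.back} sets up the families, and Section~\ref{sec.tech} contains the algebraic estimates. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{sec.flat}, \ref{sec.nilp} and \ref{sec.semi}, respectively.

\section{Sheets and families of Hessenberg schemes}\label{sec.back}

\subsection{Sheets}
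A matrix $\mx$ makes $\C^n$ a $\C[z]$-module. The sheet $\fg_\lambda$ consists of the matrices for which the invariant factors of this module have degrees $\lambda_1\ge\lambda_2\ge\cdots$. We give it the reduced scheme structure and use the following standard facts; see \cite[\S3]{GP} and the references there.
\begin{itemize}
\item The sheet $\fg_\lambda$ is irreducible and locally closed.
\item Its semisimple elements form a dense open subset. Their eigenvalue multiplicities are the column lengths of $\lambda$.
\item If $\mx\in\fg_\lambda$, the nilpotent class of type $\lambda$ lies in the closure of the set of conjugates of nonzero multiples of $\mx$.
\end{itemize}

\subsection{The families}
Let $H\subseteq\gl_n$ be the space of matrices whose $(a,b)$ entry vanishes for $a>h(b)$. The universal Hessenberg scheme
\[
\cH_h=\{(\mx,gB)\mid g^{-1}\mx g\in H\}\cong G\times^BH
\]
is smooth of dimension $n^2+d_h$, where $d_h=\sum_i(h(i)-i)$. Its fiber over $\mx$ is $Y_{\mx,h}$. The \emph{family over $\fg_\lambda$} is its restriction to that sheet.

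The family $\varphi_{\mx,h}$ of \cite{GP} is defined using a line $\mx_t$ in the sheet of $\mx$ and a generic matrix $Z$. Its coordinate ring is the quotient of $\C[t,Z]$ by the saturation, with respect to $\det Z$, of the rank conditions expressing $\mx_tV_i\subseteq V_{h(i)}$.

\begin{lemma}\label{matrix}
If the family over $\fg_\lambda$ is flat, then $\varphi_{\mx,h}$ is flat for all $\mx\in\fg_\lambda$.
\end{lemma}

\begin{proof}
Once $\det Z$ is inverted, the rank conditions generate the ideal expressing $Z^{-1}\mx_tZ\in H$. This ideal defines a principal $B$-bundle over the pullback of $\cH_h$ to the line, so the localized ring is flat over $\C[t]$. By saturation, the coordinate ring of $\varphi_{\mx,h}$ is a subring of the localized ring. It is therefore torsion free over $\C[t]$, hence flat.
\end{proof}

\subsection{Invariant partial flags}
Fix a nonempty set $D\subseteq[n]$. Let $\cP_\mx$ be the scheme of partial flags $(V_j)_{j\in D}$ with $\dim V_j=j$ and $\mx V_j\subseteq V_j$. For a sequence $d=(d_1\ge\dots\ge d_N)$ with entries in $D$, put $\cL(d)=\bigotimes_i\det V_{d_i}^*$. Let $d(t)$ be the sequence listing each element of $D$ exactly $t$ times. Then $\cL(d(t))$ is the $t$th power of the very ample bundle of the Segre--Pl\"ucker embedding.

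\section{Technical lemmas}\label{sec.tech}

All power series in $u$ below have commuting coefficients. The relation $\deg P\le r$ means that the coefficient of $u^s$ in $P$ vanishes for every $s>r$. We call these the \emph{coefficients of $P$ above degree $r$}. If $r<0$ they include the constant term.

\subsection{Twisted Pl\"ucker relations}
Let $M$ be a finite-dimensional $\C[z]$-module. The exterior algebra of $M^{\oplus N}$ is the direct sum of the spaces
\[
\Lambda^dM=\Lambda^{d_1}M\otimes\dots\otimes\Lambda^{d_N}M,\qquad d\in\mathbb Z_{\ge0}^N .
\]
The Lie algebra $\gl_N(\C[z])$ acts on it by derivations. Let $f_{i,m}=z^mE_{i+1,i}$; this sends the $i$th copy of $M$ to the $(i+1)$st by $z^m$. Define
\[
K_d(M)=\Lambda^dM\cap\sum_{1\le i<N,\ m\ge0}\operatorname{im}f_{i,m},
\qquad Q_d(M)=\Lambda^dM/K_d(M).
\]

\begin{lemma}\label{plucker}
Let $M=(\C^n)^*$, with $z$ acting by the transpose of $\mx$. Then for $t\gg0$ there is a surjection $Q_{d(t)}(M)\to H^0(\cP_\mx,\cL(d(t)))$.
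\end{lemma}

\begin{proof}
Put $d=d(t)$ and $\mathcal V=\bigoplus_iV_{d_i}$, a subbundle of the trivial bundle with fiber $(\C^n)^{\oplus N}$. Pairing with $\det\mathcal V$ gives a map $\Lambda^dM\to H^0(\cP_\mx,\cL(d))$. Its image consists of the forms of degree $t$ in the Segre--Pl\"ucker coordinates, so it is onto for $t\gg0$.

The transpose of $f_{i,m}$ sends the $(i+1)$st copy of $\C^n$ to the $i$th by $\mx^m$. On the scheme $\cP_\mx$ we have $\mx^mV_{d_{i+1}}\subseteq V_{d_i}$. Hence this transpose preserves $\mathcal V$, where it has trace zero, and so it kills $\det\mathcal V$. Thus $K_d(M)$ maps to zero.
\end{proof}

Let $P_i(u)$ be the automorphism of $\Lambda(M^{\oplus N})[[u]]$ induced by $1-uz$ on the $i$th copy of $M$ and the identity on the other copies. The coefficients of $P_1,\dots,P_N$ commute and preserve each $\Lambda^dM$. On $\Lambda^dM$ we have $\deg P_i\le d_i$.

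The next lemma is a form of Garland's identity, familiar from the theory of Weyl modules \cite{CP}.

\begin{lemma}\label{garland}
The coefficients of $P_i/P_{i+1}$ above degree $d_i-d_{i+1}$ map $\Lambda^dM$ into $K_d(M)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a linear functional on $\Lambda^dM$ vanishing on $K_d(M)$, extended by zero on the other summands. Then $\xi\circ f_{i,m}=0$ for all $m$. In rows and columns $i,i+1$ we have
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-uz&1\end{pmatrix}
=
\begin{pmatrix}1&0\\ \frac{-uz}{1-uz}&1\end{pmatrix}
\begin{pmatrix}1-uz&0\\0&\frac1{1-uz}\end{pmatrix}
\begin{pmatrix}1&\frac1{1-uz}\\0&1\end{pmatrix}.
\]
Apply both sides to $v\in\Lambda^dM$ and then apply $\xi$. On the right, the first factor fixes $\xi$, and the last factor changes $v$ only in summands other than $\Lambda^dM$. With $e=E_{i,i+1}$ we obtain
\[
\sum_{s\ge0}\frac{(-u)^s}{(s!)^2}\,\xi\bigl(e^sf_{i,1}^{\,s}v\bigr)=\xi\bigl(P_iP_{i+1}^{-1}v\bigr).
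\]
Now $e$ and $f_{i,0}$ generate a copy of $\mathfrak{sl}_2$. In the finite-dimensional dual representation, $\xi$ has weight $-(d_i-d_{i+1})$ and is killed by $f_{i,0}$. Hence $\xi\circ e^s=0$ for all $s\ge0$ with $s>d_i-d_{i+1}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{cyclic}
Let $A=\C[z]/(z^k)$ and $0\le b_i\le k$. Then $\Lambda^bA$ is a cyclic module over the algebra generated by the coefficients of the $P_i$. On it we have $\deg P_i^{-1}\le k-b_i$.
\end{lemma}

\begin{proof}
It suffices to treat one tensor factor, and the case $b=0$ is trivial. Identify $\Lambda^b\C[z]$ with the alternating polynomials in $z_1,\dots,z_b$, on which $P$ acts by $\prod_j(1-uz_j)$. This module is generated over the symmetric polynomials by $z^{b-1}\wedge\dots\wedge z\wedge1$. The coefficient of $u^s$ in $P^{-1}$ is the complete symmetric polynomial of degree $s$. It sends the generator to $z^{b-1+s}\wedge z^{b-2}\wedge\dots\wedge1$, which vanishes in $\Lambda^bA$ for $s>k-b$.
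\end{proof}

\subsection{Schubert varieties defined by inclusions}
Let $a,b\in\mathbb Z^N_{\ge0}$ with $b_i\le k$, and suppose that $a$ and $d=a+b$ are weakly decreasing. Let $T(a,b,k)$ be the graded $\C$-algebra generated by the coefficients of power series $P_1,\dots,P_N$ with constant term $1$, subject to
\begin{equation}\label{Trel}
\deg P_i\le b_i,\qquad \deg P_i^{-1}\le k-b_i,\qquad \deg(P_i/P_{i+1})\le d_i-d_{i+1}.
\end{equation}
The following is a case of the presentation of Gasharov and Reiner \cite{GR}. We include a proof.

\begin{lemma}\label{schubert}
The dimension of $T(a,b,k)$ is the number of chains of sets $I_1\supseteq\dots\supseteq I_N$ with $|I_i|=d_i$ and $[a_i]\subseteq I_i\subseteq[a_i+k]$.
\end{lemma}

\begin{proof}
Let $F$ be the variety of flags $W_1\supseteq\dots\supseteq W_N$ in $\C^{a_1+k}$ with $\dim W_i=d_i$. Let $P_i$ be the Chern polynomial of $W_i$. In Borel's presentation of $H^*(F)$ the relations are the third family in \eqref{Trel}, together with $\deg P_1^{-1}\le k-b_1$ and $\deg P_N\le d_N$. Therefore $T(a,b,k)=H^*(F)/\sum_iJ_i$, where $J_i$ is the ideal generated by the first two relations of \eqref{Trel} for the index $i$.

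Let $X_i\subseteq F$ be the locus $\C^{a_i}\subseteq W_i\subseteq\C^{a_i+k}$. It is the preimage of a copy of $\mathrm{Gr}(b_i,k)$ under the fiber bundle $F\to\mathrm{Gr}(d_i,a_1+k)$. The first two relations of \eqref{Trel} present the cohomology of $\mathrm{Gr}(b_i,k)$. By the Leray--Hirsch theorem, $J_i$ is the kernel of $H^*(F)\to H^*(X_i)$.

Each $X_i$ is a closed union of Schubert cells for the standard flag. So $J_i$ is spanned by the classes dual to the cells not contained in $X_i$. It follows that the codimension of $\sum_iJ_i$ is the number of cells in $\bigcap_iX_i$. These cells are indexed by the coordinate flags in $\bigcap_iX_i$, which are the stated chains.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{bound}
Let $M=A'\oplus A''$ with $A'=\C[z]/(z^l)$ and $A''=\C[z]/(z^k)$. For weakly decreasing $d$,
\[
\dim Q_d(M)\le\sum_{a+b=d}\dim T(0,a,l)\cdot\dim T(a,b,k).
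\]
The sum is over $a,b$ with $l\ge a_1\ge\dots\ge a_N\ge0$ and $0\le b_i\le k$.
\end{prop}

\begin{proof}
We have $\Lambda(M^{\oplus N})=\bigoplus_{a,b}\Lambda^aA'\otimes\Lambda^bA''$. Marking operators on the two factors by primes, we have $P_i=P_i'P_i''$ and $f_{i,m}=f'_{i,m}+f''_{i,m}$. Give the summand indexed by $(a,b)$ the weight $\sum_i ia_i$. Let $\operatorname{in}K$ be the span of the top weight components of the elements of $K=K_d(M)$. It has the same dimension as $K$.

For $a+b=d$, let $K_{a,b}\subseteq\Lambda^aA'\otimes\Lambda^bA''$ be the sum of the images of
\begin{enumerate}
\item the coefficients of $P_i/P_{i+1}$ above degree $d_i-d_{i+1}$, and
\item the coefficients of $P'_i/P'_{i+1}$ above degree $a_i-a_{i+1}$,
\end{enumerate}
for all $i<N$. We claim that $K_{a,b}\subseteq\operatorname{in}K$. The images in (1) are homogeneous, and they lie in $K$ by Lemma~\ref{garland}. By the same lemma applied to $A'$, the images in (2) lie in the span of elements $f'_{i,m}v'\otimes v''$ with $v'$ and $v''$ homogeneous. The operator $f'_{i,m}$ raises the weight by one, whereas $f''_{i,m}$ preserves it. So such an element, if nonzero, is the top weight component of $f_{i,m}(v'\otimes v'')\in K$. This proves the claim, and gives
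\[
\dim Q_d(M)\le\sum_{a+b=d}\dim R_{a,b},\qquad R_{a,b}=(\Lambda^aA'\otimes\Lambda^bA'')/K_{a,b}.
\]

The space $R_{a,b}$ is zero unless $a_i\le l$ and $b_i\le k$ for all $i$. By (2) it is also zero unless $a$ is weakly decreasing. In the remaining cases Lemma~\ref{cyclic} shows that $R_{a,b}$ is a cyclic module over the coefficients of the $P_i'$ and $P_i''$. That lemma and (2) show that the $P_i'$ satisfy the relations of $S=T(0,a,l)$, so $R_{a,b}$ is an $S$-module.

The ring $S$ is Artinian and local. Modulo its maximal ideal $\mathfrak m$ we have $P_i'=1$ and $P_i=P_i''$. By Lemma~\ref{cyclic} and (1), the quotient $R_{a,b}/\mathfrak mR_{a,b}$ is therefore a cyclic module over $T(a,b,k)$. Nakayama's lemma now gives $\dim R_{a,b}\le\dim S\cdot\dim T(a,b,k)$.
\end{proof}

\section{Flat families over the two-row sheets}\label{sec.flat}

\subsection{Invariant partial flags}
The bound of Proposition~\ref{bound} is exactly the value attained by a semisimple matrix.

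\begin{lemma}\label{count}
Let $\semi\in\fg_{(k,l)}$ be semisimple and let $d=d(t)$ with $t\ge1$. Then $\dim H^0(\cP_\semi,\cL(d))$ equals the sum in Proposition~\ref{bound}.
\end{lemma}

\begin{proof}
Label the eigenspaces $E_1,\dots,E_k$ so that the first $l$ have dimension two and the others have dimension one. The projections onto the $E_c$ are polynomials in $\semi$, so an invariant flag over any base ring decomposes along the eigenspaces. Thus $\cP_\semi$ is a disjoint union of products of projective lines. Its components are indexed by the arrays $\nu_{c,i}=\dim(V_{d_i}\cap E_c)$. These are the arrays that are weakly decreasing in $i$ and satisfy $0\le\nu_{c,i}\le\dim E_c$ and $\sum_c\nu_{c,i}=d_i$.

On the component indexed by $\nu$, the space of sections of $\cL(d)$ has dimension
\[
\prod_{c\le l}\bigl(1+\#\{i\mid\nu_{c,i}=1\}\bigr).
\]
This is the number of chains $[l]\supseteq U_1\supseteq\dots\supseteq U_N$ such that
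\begin{equation}\label{strip}
\nu_{c,i}\in\{1,2\}\ \text{ if }c\in U_i,\qquad \nu_{c,i}\in\{0,1\}\ \text{ if }c\notin U_i .
\end{equation}
So we must count the pairs $(U_\bullet,\nu)$ satisfying \eqref{strip}.

Fix the sizes $a_i=|U_i|$. By Lemma~\ref{schubert} there are $\dim T(0,a,l)$ chains $U_\bullet$ of these sizes. Any two are related by a permutation of $[l]$, so in counting the compatible arrays we may assume $U_i=[a_i]$. Send $\nu$ to the sets
\[
I_i=\{c\mid\nu_{c,i}\ge1\}\cup\{c+k\mid\nu_{c,i}=2\}.
\]
Condition \eqref{strip} becomes $[a_i]\subseteq I_i\subseteq[a_i+k]$. Conversely, if such a set contains $c+k$, then $c\le a_i$, so it also contains $c$. We thus have a bijection onto the chains of Lemma~\ref{schubert}. Their number is $\dim T(a,d-a,k)$ when $0\le d_i-a_i\le k$ for all $i$, and is zero otherwise.
\end{proof}

\begin{thm}\label{parabolic}
For every $D$, the schemes $\cP_\mx$ form a flat family over $\fg_{(k,l)}$.
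\end{thm}

\begin{proof}
Let $p_\mx$ be the Hilbert polynomial of $\cP_\mx$, and order polynomials by their values at large arguments. By Lemma~\ref{count}, all semisimple elements of the sheet have the same Hilbert polynomial $p$. Let $\nilp$ be nilpotent of type $(k,l)$. Lemma~\ref{plucker}, Proposition~\ref{bound} and Lemma~\ref{count} together give $p_\nilp\le p$.

The Hilbert polynomial is upper semicontinuous in projective families, and $p_\mx$ is unchanged when $\mx$ is conjugated or rescaled. The facts about sheets in Section~\ref{sec.back} therefore give $p\le p_\mx\le p_\nilp$ for every $\mx\in\fg_{(k,l)}$. So $p_\mx$ is constant. A projective family over a variety with constant Hilbert polynomial is flat \cite[Theorem~III.9.9]{Har}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
It remains to impose the Hessenberg conditions inside the blocks of $h$.

\begin{lemma}\label{block}
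Suppose $h(h(1))=n$. Then $\cH_h\to\gl_n$ is flat over the open set of matrices whose eigenspaces have dimension at most two.
\end{lemma}

\begin{proof}
The source and target are smooth. By miracle flatness it suffices to show $\dim Y_{\mx,h}\le d_h$ on this open set. The dimension is constant on sheets \cite[Theorem~1.1]{HPR}, so we may assume that $\mx$ is semisimple, with $l$ double eigenvalues and all others simple.

Call a pair $i<j\le h(i)$ an \emph{edge}; there are $d_h$ edges. Order the eigenvalues, and let $w$ range over the words of length $n$ listing them with multiplicity. Tymoczko's paving \cite[Corollary~7.2]{Tym} gives
\[
\dim Y_{\mx,h}=l+\max_w\ \#\{\text{edges }(i,j)\mid w_i>w_j\}.
\]
So for each $w$ we must find $l$ edges $(i,j)$ with $w_i\le w_j$.

Consider a repeated letter, in positions $p<q$. If $(p,q)$ is an edge, choose it. Otherwise put $r=h(1)$. Then $r\le h(p)<q$, and $h(p)<n=h(r)$ forces $p<r$. Hence $(p,r)$ and $(r,q)$ are both edges. No letter occurs three times, so $w_r\ne w_p=w_q$, and $w$ strictly increases along one of these two edges. Choose that one.

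A chosen edge determines the letter it came from. That letter is the common letter of its endpoints if they agree, and otherwise the letter at the endpoint different from $r$. So the $l$ chosen edges are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $D=\{n_1<\dots<n_r=n\}$ be the set of fixed points of $h$, and put $n_0=0$. Let $h_j$ be the Hessenberg function induced on the block $\{n_{j-1}+1,\dots,n_j\}$. By hypothesis $h(h(n_{j-1}+1))$ is a fixed point, so it equals $n_j$. Thus Lemma~\ref{block} applies to each $h_j$.

Let $\cP\to\fg_{(k,l)}$ be the family of Theorem~\ref{parabolic} for this $D$. Forgetting the subspaces $V_i$ with $i\notin D$ gives a morphism $\cH_h|_{\fg_{(k,l)}}\to\cP$. Locally on $\cP$, trivialize the bundles $V_{n_j}/V_{n_{j-1}}$. The morphism then becomes the pullback of
\[
\prod_j\cH_{h_j}\longrightarrow\prod_j\gl_{n_j-n_{j-1}}
\]
along the map recording the endomorphisms that $\mx$ induces on these bundles.

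A subquotient of a $\C[z]$-module with two generators again has two generators. So the induced endomorphisms have eigenspaces of dimension at most two, and the morphism to $\cP$ is flat by Lemma~\ref{block}. Composing with $\cP\to\fg_{(k,l)}$ proves the first assertion. The second follows from Lemma~\ref{matrix}.
\end{proof}

\begin{rem}\label{limit}
Two rows are essential in Lemma~\ref{count}. There we used that all chains $U_\bullet$ of given sizes have the same number of compatible arrays. For a third Jordan block, the arrays $\nu$ would take over the role of the chains $U_\bullet$. Arrays with the same sums $d_i$ need not be related by a permutation, and the estimate by Nakayama's lemma is then too weak.
\end{rem}

\section{Nilpotent Grothendieck--Springer fibers}\label{sec.nilp}

Let $\nilp$ be nilpotent of type $(k,l)$ and put $\xi_i=-c_1(V_i/V_{i-1})$. We use the following description of the reduced irreducible components of $\cB_\nilp$ \cite{Fung,SW}. The component with cup diagram $C$ is a tower of $l$ projective line bundles, one for each arc $(i,j)\in C$, with tautological bundles $V_i/V_{i-1}$. In its cohomology, $\xi_i=0$ for unmatched $i$, while $\xi_i+\xi_j=0$ and $\xi_i^2=0$ for each arc $(i,j)$. It follows that
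\begin{equation}\label{degree}
\frac1{l!}\int_Cc_1(\cL_\mu)^l=\Delta_C\int_C\prod_{(i,j)\in C}\xi_i=\Delta_C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A}, the number $\chi(\cB_\mx,\cL_\mu)$ is constant on the sheet, so we compute it at a semisimple matrix. The components of that fiber correspond to the words listing the eigenvalues with multiplicity. The positions of the repeated letters form a matching $\sigma$, and each matching arises from $l!\,(k-l)!$ words. The corresponding component is $(\PP^1)^l$, and $\cL_\mu$ has degree $\mu_i-\mu_j$ on the factor indexed by $(i,j)\in\sigma$. This proves the first formula.

Now take $\mx=\nilp$ and compare the terms of degree $l$ in $\mu$. By Riemann--Roch and \eqref{degree}, the left side contributes $\sum_Cm_C\Delta_C$. This proves the second formula. The lexicographically leading monomial of $\Delta_C$ records the left endpoints of the arcs, which determine $C$. So the $\Delta_C$ are linearly independent and the $m_C$ are unique.
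\end{proof}

The multiplicities can be computed without subtraction. For $a<b<c<d$, the identities
\begin{align*}
(\mu_a-\mu_c)(\mu_b-\mu_d)&=(\mu_a-\mu_b)(\mu_c-\mu_d)+(\mu_a-\mu_d)(\mu_b-\mu_c),\\
\mu_a-\mu_c&=(\mu_a-\mu_b)+(\mu_b-\mu_c)
\end{align*}
remove a crossing and an unmatched point under an arc, respectively.

\begin{example}
For $\lambda=(n-1,1)$, the scheme $\cB_\nilp$ is supported on a chain of $n-1$ projective lines. The $i$th line has multiplicity $(n-2)!\,i(n-i)$.

For $\lambda=(3,3)$, expanding the fifteen matchings gives
\[
\sum_\sigma\Delta_\sigma=8\bigl(\Delta_{12|34|56}+\Delta_{16|23|45}\bigr)+6\bigl(\Delta_{12|36|45}+\Delta_{14|23|56}+\Delta_{16|25|34}\bigr).
\]
So ninety disjoint copies of $(\PP^1)^3$ degenerate flatly to a scheme with five components, of multiplicities $48,48,36,36,36$.
\end{example}

\section{Semisimple Hessenberg schemes over arbitrary sheets}\label{sec.semi}

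In this section $\lambda$ is arbitrary and $h$ is split. Let $\Gamma_1\subseteq G$ be the stabilizer of all the coordinate subspaces $\C^{h(i)}$. Let $\Gamma_2$ be the stabilizer of the $\C^i$ with $i<n$ and $h(i)<h(i+1)$. Write $\fq_1,\fq_2$ for their Lie algebras. Then $H$ is stable under left multiplication by $\Gamma_1$ and under right multiplication by $\Gamma_2$.

\begin{lemma}\label{versal}
For every $y\in H$ we have $H[z]=H+\fq_1[z]\,(z-y)+(z-y)\,\fq_2[z]$.
\end{lemma}

\begin{proof}
We first show that $H=\fq_1+\fq_2$. Both summands lie in $H$, since $H$ contains the identity matrix. Let $E_{ab}\in H$ with $a>b$, so that $a$ and $b$ lie in the same block. If $h$ is constant on this block, then $E_{ab}\in\fq_1$. Otherwise the block carries a single condition $y\C^i\subseteq\C^j$. In that case $E_{ab}\notin\fq_1$ forces $a>j$, and $E_{ab}\notin\fq_2$ forces $b\le i$. These cannot both hold, because $E_{ab}\in H$.

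Now suppose a polynomial in $H[z]$ has leading term $(q_1+q_2)z^m$ with $m\ge1$ and $q_i\in\fq_i$. Subtracting $z^{m-1}\bigl(q_1(z-y)+(z-y)q_2\bigr)$, which lies in $H[z]$, lowers its degree. Induction completes the proof.
\end{proof}

Let $H_m\subseteq H$ be the locally closed subscheme on which the cokernel is locally free of rank $m$. It is open in the scheme-theoretic intersection of $H$ with the variety of matrices of rank at most $n-m$. Both of these are matrix Schubert varieties, that is, closures of $B\times B$-orbits in the space of matrices.

Scheme-theoretic intersections of matrix Schubert varieties are reduced unions of matrix Schubert varieties. Each matrix Schubert variety is normal and Cohen--Macaulay with rational singularities. These facts follow from the corresponding theorems for Schubert varieties \cite[Chapters~2 and~3]{BK} by the comparison in \cite{Ful}.

\begin{proof}[Proof of Theorem~\ref{C}]
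Let $m_1,\dots,m_k$ be the column lengths of $\lambda$. Let $\Omega\subseteq\C^k$ be the set of tuples with distinct entries. For $c\in\Omega$, let $\semi(c)$ be the diagonal matrix in which $c_a$ occurs $m_a$ times. Define
\[
\begin{gathered}
\alpha:\Omega\times H\times\Gamma_1^k\times\Gamma_2^k\longrightarrow\Omega\times H^k,\\
(c,y,\gamma,\gamma')\longmapsto\bigl(c,(\gamma_a(c_a-y)\gamma'_a)_{a\le k}\bigr).
\end{gathered}
\]
We claim that $\alpha$ is smooth. By equivariance it suffices to show that, for fixed $c$, its differential is onto at points with $\gamma=\gamma'=1$. There the image contains the values at $c_1,\dots,c_k$ of every polynomial in $H+\fq_1[z](z-y)+(z-y)\fq_2[z]$. By Lemma~\ref{versal} and interpolation, this is all of $H^k$.

The preimage under $\alpha$ of $\Omega\times\prod_aH_{m_a}$ is $\Sigma\times\Gamma_1^k\times\Gamma_2^k$. Here $\Sigma\subseteq\Omega\times H$ is the subscheme on which each $\operatorname{coker}(c_a-y)$ is locally free of rank $m_a$. At a point of $\Sigma$ with values in a ring $R$, the map $R^n\to\bigoplus_a\operatorname{coker}(c_a-y)$ is onto by the Chinese remainder theorem. It is an isomorphism because the ranks agree. So $y$ is locally conjugate to $\semi(c)$. Consequently
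\[
\widetilde Y=\{(c,g)\in\Omega\times G\mid g^{-1}\semi(c)g\in H\}
\]
is a principal bundle over $\Sigma$ with group $\prod_aGL_{m_a}$. It is also a principal $B$-bundle over the total space $Y$ of the family $Y_{\semi(c),h}$. We obtain smooth morphisms over $\Omega$,
\[
Y\longleftarrow\widetilde Y\times\Gamma_1^k\times\Gamma_2^k\longrightarrow\Omega\times\prod_aH_{m_a},
\]
of which the left one is surjective with connected fibers.

The family on the right is constant. Hence $Y$ is flat over $\Omega$, and the Hilbert polynomial of $Y_{\semi,h}$ is constant on the semisimple locus of $\fg_\lambda$. This gives flatness over that locus.

Finally, $\prod_aH_{m_a}$ is reduced, and its components are open subsets of products of matrix Schubert varieties. So they are normal and Cohen--Macaulay with rational singularities. These properties pass through the diagram, for fixed $c$, to $Y_{\semi(c),h}$ and its components.
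\end{proof}

\end{document}
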